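# Equilibrium Uniqueness under All Information Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the games whose Bayesian Nash equilibrium is unique under every prior and every information structure, and remains unique after small perturbations of payoffs. Actions are real numbers, payoffs are smooth and concave in own action, and every player has dominance states. We show that this property holds if and only if marginal payoffs are monotone with respect to some $\ell_p$ norm, once actions are relabeled and marginal payoffs are weighted by functions of own action. Rosen's condition corresponds to $p=2$ and diagonal dominance to extreme values of $p$, and no range of exponents can be omitted. For potential games and teams we prove an exact converse to Radner's theorem: equilibria maximize the expected potential under all information structures if and only if the potential is concave after a relabeling of actions.

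**Keywords:** Bayesian Nash equilibrium, full implementation, information design, monotone games, potential games, team theory, uniqueness.

## 1 Introduction

An analyst who models an oligopoly or a network of interacting agents usually knows more about payoffs than about what the players observe. It is therefore useful to have conditions on payoffs that give a unique Bayesian Nash equilibrium whatever the information structure. The standard condition is the monotonicity of marginal payoffs introduced by Rosen (1965), which in teams and potential games amounts to concavity, as in Radner (1962). Diagonal dominance is a second, logically independent condition. Both are only sufficient. To our knowledge, a necessary and sufficient condition has been available only for certain games with linear best responses.

In this paper, we give such a condition for nonlinear games. We consider smooth games in which actions lie in intervals, payoffs are concave in own action, and each extreme action is dominant in some state. We call a game *robustly unique* if it has exactly one equilibrium under every information structure, even after a small smooth perturbation of payoffs.

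Our main result is that a game is robustly unique if and only if it is *$p$-monotone* for some $p\in(1,\infty)$ (Theorem 4.1). This condition modifies Rosen's inequality in three ways. Each player's action may be relabeled, her marginal payoff may be multiplied by a positive function of her action, and the Euclidean norm may be replaced by an $\ell_p$ norm. The same condition characterizes the games in which obedient direct recommendations robustly achieve full implementation. Sufficiency follows from a contraction argument, and most of the work concerns necessity.

We then turn to potential games, which include teams. Here we obtain a characterization that involves no perturbation: every equilibrium maximizes the expected potential, under every information structure, if and only if the potential becomes concave after each player's action is relabeled (Theorem 5.1). Radner's concavity assumption is thus necessary, up to the choice of scales on which actions are measured.

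Finally, we show that the exponent matters. Every interval of exponents is needed, already for two-player quadratic games (Proposition 6.1). As a consequence, two robustly unique games can have several equilibria once they are joined by an arbitrarily weak interaction (Corollary 6.2).

All our results concern scalar actions. We leave the case of vector actions open.

### 1.1 Related Literature

Under complete information, uniqueness follows from diagonal strict concavity (Rosen, 1965) or from diagonal dominance (Gabay and Moulin, 1980). Radner (1962) proved that person-by-person optimality implies optimality in smooth concave teams, and Ui (2009) applied this result to Bayesian potential games. Ui (2016) unified the theorems of Rosen and Radner by showing that a strictly monotone payoff gradient gives a unique Bayesian Nash equilibrium. Su and Xu (2025) give sufficient conditions based on contraction of best responses. Related conditions yield a unique correlated equilibrium (Neyman, 1997; Ui, 2008). Bergemann and Morris (2009) characterize robust implementation by a contraction property, but they do not impose a common prior, whereas we do.

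The closest work on necessity is Miyashita and Ui (2024). They consider linear best responses with an interaction operator that does not depend on the state. They show that a bound on its numerical range gives uniqueness across information structures, and that the bound is necessary when interactions are undirected. We allow nonlinear, directed and state-dependent interactions, although with finitely many players. Koessler, Scarsini and Tomala (2025) prove uniqueness for nonatomic games with a strictly concave potential and deduce that direct information structures achieve full implementation. We take this last step from them, and Theorem 4.1 supplies a converse in our setting.

Several of our tools are classical. Monotonicity in a non-Euclidean norm is known as accretivity (Kato, 1967; see also Davydov et al., 2023). Games that become monotone after a change of variables are studied by Sakos et al. (2023). Linear duality for obedience constraints is used by Hart and Schmeidler (1989) and Myerson (1997), and by Sandomirskiy and Wincelberg (2026) to characterize uniqueness of coarse correlated equilibrium. Extracting an eigenfunction from an invariant cone by a fixed-point argument is an idea from harmonic analysis (see Furstenberg, 1965).

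### 1.2 Organization of the Paper

Section 2 introduces games, information structures and $p$-monotonicity. Section 3 gives two examples to which the classical conditions do not apply. Section 4 contains the characterization of robust uniqueness, and Section 5 treats potential games. Section 6 studies the exponent. Appendix A lists the main symbols.

### 1.3 Notation

For $x\in\mathbb R$ and $q>0$, we write $x^{\langle q\rangle}=\operatorname{sgn}(x)|x|^q$, with $\operatorname{sgn}(0)=0$. The $\ell_p$ norm on $\mathbb R^n$ is $\|\cdot\|_p$. Given functions $w_1,\dots,w_n$ of one variable, $w(a)$ denotes the vector $(w_i(a_i))_i$. We often use Young's inequality,

$$|x|^{p-1}|y|\le (1-1/p)\,|x|^p+|y|^p/p. \tag{1.1}$$

We fix an *invariant mean* $\mathfrak m$ on $(0,\infty)$. This is a positive linear functional on the bounded functions $\varphi:(0,\infty)\to\mathbb R$ such that $\mathfrak m(1)=1$ and $\mathfrak m(\varphi(s\,\cdot))=\mathfrak m(\varphi)$ for all $s>0$. It exists because abelian groups are amenable.

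## 2 The Model

There are $n\ge2$ players, each of whom chooses an action in $[0,1]$. We let $A=[0,1]^n$.

**Definition 2.1.** A *basic game* $\Gamma$ consists of a finite set of states $\Theta$ and payoff functions $u_i:A\times\Theta\to\mathbb R$ of class $C^2$ in the action profile. Write

$$F_i(a,\theta)=\frac{\partial u_i(a,\theta)}{\partial a_i},\qquad M_{ij}(a,\theta)=-\frac{\partial F_i(a,\theta)}{\partial a_j}.$$

We require the following for every player $i$.

- (A1) $M_{ii}>0$ on $A\times\Theta$.
- (A2) There are states $\theta_i^+$ and $\theta_i^-$ such that $F_i(a,\theta_i^+)>0>F_i(a,\theta_i^-)$ for all $a\in A$.

Assumption (A2) is the dominance-state assumption familiar from global games (Carlsson and van Damme, 1993). It holds, for instance, if marginal costs are subject to large enough shocks. We use it only to prove necessity.

By compactness, we can fix constants $0<m\le B$ such that

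$$M_{ii}\ge m,\qquad F_i(\cdot,\theta_i^+)\ge m,\qquad F_i(\cdot,\theta_i^-)\le -m,\qquad |F_i|\le B,\qquad |M_{ij}|\le B.$$

We put $D=B/m$.

**Definition 2.2.** An *information structure* consists of a probability space $(\Omega,\mathcal F,\mathsf P)$, a random state $\vartheta:\Omega\to\Theta$, and a $\sigma$-field $\mathcal F_i\subseteq\mathcal F$ for each player. It is *finite* if $\Omega$ is finite.

The prior is thus part of the information structure. For $0<\varepsilon<m$, an *$\varepsilon$-perturbation* is a profile of bounded measurable functions $v_i:A\times\Omega\to\mathbb R$ that are $C^2$ in $a$, with all first and second partial derivatives at most $\varepsilon$ in absolute value. The payoff of player $i$ at $\omega$ is then $u_i(a,\vartheta(\omega))+v_i(a,\omega)$, which is still concave in $a_i$. We denote its derivative in $a_i$ by $F_i^\omega(a)$. When no perturbation is mentioned, $v=0$.

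A *strategy* of player $i$ is an $\mathcal F_i$-measurable function $\alpha_i:\Omega\to[0,1]$, and strategies that agree almost surely are identified. An *equilibrium* is a profile $\alpha$ in which each strategy maximizes the player's expected payoff given the other strategies. By concavity, this is equivalent to the following holding almost surely for every $i$:

$$\mathsf E[F_i^\omega(\alpha)\mid\mathcal F_i]\le0\ \text{ on }\{\alpha_i<1\},\qquad \mathsf E[F_i^\omega(\alpha)\mid\mathcal F_i]\ge0\ \text{ on }\{\alpha_i>0\}. \tag{2.1}$$

An information structure is *direct* if each $\mathcal F_i$ is generated by a recommended action $\beta_i:\Omega\to[0,1]$. The profile $\beta$ is then called *obedient*. When $\beta$ is an equilibrium, its joint law with the state is a Bayes correlated equilibrium (Bergemann and Morris, 2016).

**Definition 2.3.** The game $\Gamma$ is *robustly unique* if there is $\varepsilon\in(0,m)$ such that, for every information structure and every $\varepsilon$-perturbation, there is exactly one equilibrium.

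**Definition 2.4.** Let $p\in(1,\infty)$. The game $\Gamma$ is *$p$-monotone* if there are $c>0$ and $C^1$ functions $\xi_i,h_i:[0,1]\to\mathbb R$, with $\xi_i'>0$ and $h_i>0$, such that for all $\theta\in\Theta$ and $a,\hat a\in A$,

$$\sum_i\big(\xi_i(a_i)-\xi_i(\hat a_i)\big)^{\langle p-1\rangle}\big(h_i(a_i)F_i(a,\theta)-h_i(\hat a_i)F_i(\hat a,\theta)\big)\le-c\,\|a-\hat a\|_p^p. \tag{2.2}$$

The exponent and the functions $\xi_i,h_i$ must be the same in all states. With $p=2$, $\xi_i(a_i)=a_i$ and constant $h_i$, (2.2) is the strong form of Rosen's diagonal strict concavity.

## 3 Examples

The first example shows the role of the functions $\xi_i$ and $h_i$, and the second shows the role of $p$.

**Example 3.1** (Partnership). Two partners exert efforts $e_i=1+a_i\in[1,2]$ and receive $u_i=\theta e_1e_2-e_i^4/4$, where $\theta\in\{1/4,9\}$. Then $F_i=\theta e_j-e_i^3$, and (A1) and (A2) hold. At $\theta=9$ and $e=(1,1)$, the matrix $M$ maps $(1,1)$ to $(-6,-6)$. Hence neither Rosen's condition nor diagonal dominance holds, for any choice of weights.

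In the variables $x_i=\xi_i(a_i)=e_i^4$, however, the potential $\theta e_1e_2-(e_1^4+e_2^4)/4$ becomes

$$\theta(x_1x_2)^{1/4}-(x_1+x_2)/4,$$

whose Hessian is negative definite. Its partial derivatives are $F_i/\xi_i'$. The game is therefore $2$-monotone with $h_i=1/\xi_i'$.

**Example 3.2** (Following an unknown leader). Let $n\ge3$ and $0<\gamma\le2$. A state $(\ell,b)$ specifies a leader $\ell$ and a vector of shocks $b\in\{-4,4\}^n$. Payoffs are

$$u_i=a_i\big(b_i+\gamma\,\mathbf 1\{i\ne\ell\}\,a_\ell\big)-a_i^2/2.$$

Take $p=n$, $\xi_i(a_i)=a_i$ and $h_i=1$, and let $z=a-\hat a$. By (1.1), the left-hand side of (2.2) is

$$-\|z\|_n^n+\gamma\sum_{i\ne\ell}z_i^{\langle n-1\rangle}z_\ell\le-\Big(1-\gamma\,\frac{n-1}{n}\Big)\|z\|_n^n .$$

So the game is $n$-monotone for $\gamma<n/(n-1)$. This bound is exact. If $\gamma\ge n/(n-1)$, the state is uniformly distributed and nobody is informed, then $(0,\dots,0)$ and $(1,\dots,1)$ are both equilibria.

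The classical conditions miss this threshold. Diagonal dominance requires positive numbers $\rho_i$ with $\rho_i>\gamma\rho_\ell$ for all $i\ne\ell$, and hence $\gamma<1$. Rosen's condition requires positive weights with $\sum_iw_iz_i(Mz)_i>0$ for all $z\neq0$ and all $\ell$. Let $\ell$ have the smallest weight, and take $z_\ell=\sqrt{n-1}$ and $z_i=1$ otherwise. This gives $\gamma<2/\sqrt{n-1}$. For $n\ge5$ and $1\le\gamma<n/(n-1)$, both conditions fail.

## 4 Robust Uniqueness and Full Implementation

**Theorem 4.1.** *For a basic game $\Gamma$, the following are equivalent.*

1. *$\Gamma$ is $p$-monotone for some $p\in(1,\infty)$.*
2. *$\Gamma$ is robustly unique.*
3. *There is $\varepsilon\in(0,m)$ with the following property. For every finite direct information structure and every $\varepsilon$-perturbation under which the obedient profile is an equilibrium, all equilibria induce the same distribution of actions.*

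Statement 3 is a weak form of full implementation, and it clearly follows from statement 2. In Section 4.1 we show that 1 implies 2. In Sections 4.2 and 4.3 we show that 3 implies 1.

### 4.1 From Monotonicity to Uniqueness

We first put $p$-monotonicity in differential form. For $w,k,z\in\mathbb R^n$, let

$$Q_p(w,k;\theta,a,z)=\sum_i\Big[w_i\,z_i^{\langle p-1\rangle}\big(M(a,\theta)z\big)_i+k_i\,F_i(a,\theta)\,|z_i|^p\Big].$$

For functions $w_i,k_i$ on $(0,1)$ and a constant $c$, consider the condition

$$Q_p(w(a),k(a);\theta,a,z)\ge c\,\|z\|_p^p\qquad\text{for all }\theta\in\Theta,\ a\in(0,1)^n,\ z\in\mathbb R^n. \tag{4.1}$$

Duality will produce weights with no regularity at all, so we need to be able to smooth them.

**Lemma 4.2.** *Suppose that bounded functions $w_i,k_i$ satisfy (4.1) for some $c\in\mathbb R$, and let $\tilde c<c$. Then there are continuous functions $\tilde w_i,\tilde k_i$ on $[0,1]$ that satisfy the same inequality on all of $A$ with constant $\tilde c$. Their values are convex combinations of values of $w_i$ and $k_i$, respectively.*

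*Proof.* The functions $F$ and $M$ are uniformly continuous. So there is $\delta>0$ such that, for weights in the given bounded range, changing the argument $a$ of $Q_p$ by at most $\delta$ in each coordinate changes $Q_p$ by at most $(c-\tilde c)\|z\|_p^p$.

Choose a finite set $G\subset(0,1)$ and a continuous partition of unity $(\varphi_x)_{x\in G}$ on $[0,1]$ such that $\varphi_x$ vanishes outside $[x-\delta,x+\delta]$. Put $\tilde w_i=\sum_xw_i(x)\varphi_x$ and $\tilde k_i=\sum_xk_i(x)\varphi_x$. Then

$$(\tilde w(a),\tilde k(a))=\sum_{\hat a\in G^n}\Big(\prod_i\varphi_{\hat a_i}(a_i)\Big)\,(w(\hat a),k(\hat a))$$

is a convex combination of the weights at profiles within $\delta$ of $a$. Since $Q_p$ is linear in $(w,k)$, the result follows. ∎

**Lemma 4.3.** *The game $\Gamma$ is $p$-monotone if and only if (4.1) holds for some $c>0$ and some bounded functions $w_i,k_i$ with $\inf w_i>0$.*

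*Proof.* Given $\xi_i,h_i$ as in Definition 2.4, put

$$w_i=h_i\,(\xi_i')^{p-1},\qquad k_i=-h_i'\,(\xi_i')^{p-1}. \tag{4.2}$$

Apply (2.2) to $a+\delta z$ and $a$, divide by $\delta^p$, and let $\delta\downarrow0$. This gives (4.1).

Conversely, by Lemma 4.2 we may assume that $w_i,k_i$ are continuous on $[0,1]$ and that (4.1) holds on $A$. Define

$$h_i(x)=\exp\Big(-\int_0^xk_i/w_i\Big),\qquad \xi_i(x)=\int_0^x(w_i/h_i)^{1/(p-1)},$$

so that (4.2) holds. Join $\hat a$ to $a$ by the path $a(t)$ given by $\xi_i(a_i(t))=(1-t)\xi_i(\hat a_i)+t\xi_i(a_i)$. Along this path, $\xi_i'(a_i(t))\,\dot a_i(t)=\xi_i(a_i)-\xi_i(\hat a_i)$. Differentiating $h_iF_i$ along the path shows that the left-hand side of (2.2) equals

$$-\int_0^1Q_p\big(w(a(t)),k(a(t));\theta,a(t),\dot a(t)\big)\,dt. \tag{4.3}$$

This is at most $-c\int_0^1\|\dot a\|_p^p\,dt$, and hence at most $-c\|a-\hat a\|_p^p$ by Jensen's inequality. ∎

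*Proof of Theorem 4.1, 1 implies 2.* The weights (4.2) are bounded and satisfy (4.1). An $\varepsilon$-perturbation changes each entry of $F$ and $M$ by at most $\varepsilon$. So for small $\varepsilon$, (4.1) holds at every $\omega$ for the perturbed payoffs, with constant $c/2$. By (4.3), so does (2.2).

Use the coordinates $x=\xi(a)$, and let $G_i^\omega(x)=h_i(a_i)F_i^\omega(a)$. There are constants $c_1,\Lambda>0$, independent of $\omega$, such that $d=x-\hat x$ and $y=G^\omega(x)-G^\omega(\hat x)$ satisfy

$$\sum_id_i^{\langle p-1\rangle}y_i\le-c_1\|d\|_p^p,\qquad \|y\|_p\le\Lambda\|d\|_p .$$

The gradient of $\|\cdot\|_p^p$ at $d$ is $(p\,d_i^{\langle p-1\rangle})_i$, and it is uniformly continuous on bounded sets. Therefore $\|d+\tau y\|_p^p\le1-pc_1\tau+o(\tau)$, uniformly over all $(d,y)$ that satisfy these two inequalities and $\|d\|_p=1$. By homogeneity, there are $\tau>0$ and $\chi<1$ such that $\|d+\tau y\|_p\le\chi\|d\|_p$ always holds.

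On strategy profiles, written in the new coordinates, define

$$(Tx)_i=\Pi_i\big(x_i+\tau\,\mathsf E[G_i^\omega(x)\mid\mathcal F_i]\big),$$

where $\Pi_i$ is the projection onto the interval $\xi_i([0,1])$. Projection is nonexpansive and $d_i$ is $\mathcal F_i$-measurable. The conditional Jensen inequality then gives

$$\mathsf E\|Tx-T\hat x\|_p^p\le\sum_i\mathsf E\,\big|\mathsf E[d_i+\tau y_i\mid\mathcal F_i]\big|^p\le\chi^p\,\mathsf E\|x-\hat x\|_p^p .$$

Strategy profiles form a closed subset of $L^p$, so $T$ has exactly one fixed point. Since $h_i(\alpha_i)$ is positive and $\mathcal F_i$-measurable, the fixed-point equation is equivalent to (2.1). ∎

### 4.2 Constructing Information Structures

A *probe* is a triple $\pi=(\theta,a,z)$ with $\theta\in\Theta$, $a\in(0,1)^n$ and $z\in\mathbb R^n\setminus\{0\}$. It describes a state, an action profile, and a direction in which the profile is moved. We write $F_i(\pi)$ for $F_i(a,\theta)$.

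Player $i$ is *active* in $\pi$ if $z_i\ne0$. In that case her *label* is $\lambda_i(\pi)=(i,a_i,|z_i|)$, and $|z_i|$ is the *scale* of the label. The set of all labels is $\mathcal L=\{1,\dots,n\}\times(0,1)\times(0,\infty)$. We write $\pi\ni\lambda$ if $\lambda$ is the label of an active player in $\pi$.

Each label $(i,x,s)$ has two *solo probes*. In them, the state is $\theta_i^+$ or $\theta_i^-$, player $i$ has $(a_i,z_i)=(x,s)$, and every other player has $(a_j,z_j)=(1/2,0)$.

A *weighting* $\nu$ is a nonzero, nonnegative, finitely supported function on probes. It is *balanced* if

$$\sum_{\pi\ni\lambda}\nu(\pi)F_i(\pi)=0\qquad\text{for every label }\lambda=(i,x,s). \tag{4.4}$$

With a balanced weighting $\nu$ we associate a finite information structure $\mathcal I_\nu$, a strategy profile $\alpha$, and a random direction $\zeta$. The space $\Omega$ has two kinds of points, and their masses are normalized at the end.

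- *Regular points.* For each $\pi=(\theta,a,z)$ in the support of $\nu$ and each $\sigma=\pm1$, there is a point $(\pi,\sigma)$ of mass $\nu(\pi)/2$. At this point the state is $\theta$, $\alpha=a$ and $\zeta=\sigma z$. Player $i$ observes the signal $(\alpha_i,\zeta_i)$.

- *Auxiliary points.* For each player $i$ and action $x$, let $S$ be the sum of $\nu(\pi)F_i(\pi)$ over the probes with $a_i=x$ and $z_i=0$. If $S\ne0$, we add one point. Its state is $\theta_i^-$ if $S>0$ and $\theta_i^+$ if $S<0$. At this point $\zeta=0$, player $i$ observes $(x,0)$ and plays $x$, and the other players learn which point has occurred. They play a Nash equilibrium of the game among themselves in that state, given $a_i=x$; one exists by (A1). The mass of the point is $|S|/|F_i(\alpha,\vartheta)|$.

Both $\alpha_i$ and $\zeta_i$ are $\mathcal F_i$-measurable, and $\alpha+\delta\zeta$ is a strategy profile for small $\delta>0$.

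**Lemma 4.4.** *The profile $\alpha$ is an equilibrium under $\mathcal I_\nu$.*

*Proof.* Consider a signal $(x,y)$ of player $i$ with $y\ne0$. It occurs at exactly one point $(\pi,\sigma)$ for each $\pi\ni(i,x,|y|)$ in the support of $\nu$, and nowhere else. By (4.4), the expected marginal payoff given this signal is zero. Given a signal $(x,0)$, it is zero by the choice of the auxiliary mass. Players who observe an auxiliary point play a best response by construction. ∎

For $\eta>0$ and a player $i$ who is active in $\pi=(\theta,a,z)$, put

$$r_i(\pi)=\operatorname{sgn}(z_i)\big(M(a,\theta)z\big)_i-\eta\|z\|_1 .$$

Up to the margin $\eta$, this measures the force that pulls player $i$ back when the profile moves in direction $z$. The next lemma says that if no label is pulled back on average, there is a second equilibrium.

**Lemma 4.5.** *Let $\varepsilon=2n\eta\in(0,m)$. Suppose that a balanced weighting $\nu$ satisfies*

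$$\sum_{\pi\ni\lambda}\nu(\pi)\,r_i(\pi)\le0\qquad\text{for every label }\lambda=(i,x,s). \tag{4.5}$$

*Then the property in statement 3 of Theorem 4.1 fails for this $\varepsilon$.*

*Proof.* The two solo probes of a label have $F_i$ of opposite signs, have $r_i=(M_{ii}-\eta)s>0$, and involve no other label. By adding them in proportions that preserve (4.4), we may assume that (4.5) holds with equality for every label.

Consider $\mathcal I_\nu$, and let $\beta=\alpha+\delta\zeta$ with $\delta>0$ small. At auxiliary points, set $v=0$. At a regular point $(\pi,\sigma)$ with $\pi=(\theta,a,z)$, let

$$R=F(a+\delta\sigma z,\theta)-F(a,\theta)+\delta\sigma M(a,\theta)z,$$

which is $o(\delta)$. Define

$$E_{ij}=\Big(\eta\operatorname{sgn}(z_i)-\frac{\sigma R_i}{\delta\|z\|_1}\Big)\operatorname{sgn}(z_j),$$

and, for $y\in A$,

$$v_i(y)=(y_i-a_i)\Big[\sum_{j\ne i}E_{ij}(y_j-a_j)+\tfrac12E_{ii}(y_i-a_i)\Big].$$

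For small $\delta$ we have $|E_{ij}|\le2\eta$, so $v$ is an $\varepsilon$-perturbation.

The derivative $\partial v_i/\partial y_i=\sum_jE_{ij}(y_j-a_j)$ vanishes at $y=a$, so $\alpha$ remains an equilibrium. At $y=a+\delta\sigma z$, this derivative equals $\delta\sigma\eta\operatorname{sgn}(z_i)\|z\|_1-R_i$. Hence, at a regular point,

$$F_i^\omega(\beta)-F_i^\omega(\alpha)=\begin{cases}-\delta\operatorname{sgn}(\zeta_i)\,r_i(\pi)&\text{if }z_i\ne0,\\ -\delta\sigma\,(M(a,\theta)z)_i&\text{if }z_i=0.\end{cases}$$

At auxiliary points the difference is zero. Given a signal with $\zeta_i\ne0$, the difference has mean zero because (4.5) is an equality. Given a signal $(x,0)$, it has mean zero because the terms with $\sigma=1$ and $\sigma=-1$ cancel. So $\beta$ satisfies (2.1) as well.

Since $\Omega$ is finite, $\beta_i$ determines $\alpha_i$ when $\delta$ is small. Replace each $\mathcal F_i$ by the coarser $\sigma$-field generated by $\beta_i$. The resulting structure is direct, $\beta$ is its obedient profile, and $\alpha$ and $\beta$ remain equilibria. Finally, by symmetry in $\sigma$,

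$$\mathsf E\|\beta\|_2^2=\mathsf E\|\alpha\|_2^2+\delta^2\,\mathsf E\|\zeta\|_2^2>\mathsf E\|\alpha\|_2^2 .$$

The two equilibria thus induce different distributions of actions. ∎

### 4.3 From Uniqueness to Monotonicity

The proof has three steps. Duality turns the absence of weightings as in Lemma 4.5 into multipliers indexed by labels. These multipliers are nearly increasing in the scale. We then either find multipliers that become infinite, which yields diagonal dominance, or find multipliers that grow like a power of the scale. That power determines $p$.

*Proof of Theorem 4.1, 3 implies 1.* Take $\varepsilon$ as in statement 3, and put

$$\eta=\frac{\varepsilon}{2n},\qquad \bar B=B(1+D),\qquad K=\Big(\frac{4\bar B}{\eta}\Big)^2 .$$

A *multiplier* is a pair of functions $g:\mathcal L\to[0,\infty)$ and $\kappa:\mathcal L\to[-D,D]$ with $g(1,\tfrac12,1)=1$. It *satisfies* the probe $\pi=(\theta,a,z)$ if

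$$\sum_{i\text{ active}}g(\lambda_i(\pi))\,C_i\ge0,\qquad\text{where }\ C_i=r_i(\pi)+\kappa(\lambda_i(\pi))\,|z_i|\,F_i(\pi). \tag{4.6}$$

Note that $C_i\le\bar B\|z\|_1$ in all cases.

**Claim 4.6.** *For every finite set $\mathcal K$ of probes, some multiplier satisfies all probes in $\mathcal K$.*

*Proof of Claim 4.6.* Enlarge $\mathcal K$ by the solo probes of $(1,\frac12,1)$ and of all labels that occur in $\mathcal K$. Let $L$ be the finite set of labels that now occur. To each $\pi\in\mathcal K$ assign the vector in $\mathbb R^L\times\mathbb R^L$ that has entries $r_i(\pi)$ and $|z_i|F_i(\pi)$ at each label $\lambda_i(\pi)$, and zeros elsewhere.

By Lemma 4.5, the convex hull of these vectors is disjoint from the closed cone $(-\infty,0]^L\times\{0\}$. Strict separation gives $g\ge0$ and $f$ on $L$ such that

$$\sum_{i\text{ active}}\big[g(\lambda_i(\pi))\,r_i(\pi)+f(\lambda_i(\pi))\,|z_i|F_i(\pi)\big]>0\qquad\text{for all }\pi\in\mathcal K.$$

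For a solo probe of $\lambda$, this reads $g(\lambda)(M_{ii}-\eta)+f(\lambda)F_i>0$. Choosing the solo probe for which $f(\lambda)F_i\le0$, we obtain $g(\lambda)>0$ and $|f(\lambda)|\le Dg(\lambda)$. Set $\kappa=f/g$ on $L$, normalize $g$, and extend both functions by zero. ∎

**Claim 4.7.** *Let $\lambda$ and $\hat\lambda$ be labels with scales $s$ and $\hat s\ge Ks$. There is a set of at most two probes such that every multiplier satisfying them has*

$$g(\lambda)\le K\,g(\hat\lambda). \tag{4.7}$$

*Proof of Claim 4.7.* First suppose that the labels belong to different players $i$ and $j$, and assume only that $\hat s\ge\sqrt K\,s$. Take a probe in which exactly these two players are active, with these labels. Choose $z_i=s$ and $z_j=\pm\hat s$ with $M_{ij}z_j\le0$. Then

$$C_i\le\bar Bs-\eta\hat s\le-\eta\hat s/2,\qquad C_j\le2\bar B\hat s .$$

So (4.6) gives $g(\lambda)\le\sqrt K\,g(\hat\lambda)$. If both labels belong to the same player, apply this bound twice, passing through a label of another player with scale $\sqrt K\,s$. ∎

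For a finite set $\mathcal K$, let $\mathcal S_{\mathcal K}$ be the closure, in the compact space $[0,\infty]^{\mathcal L}\times[-D,D]^{\mathcal L}$, of the set of multipliers that satisfy all probes in $\mathcal K$. By Claim 4.6, these sets have the finite intersection property. Their intersection $\mathcal S$ is therefore nonempty and compact. By Claim 4.7, every element of $\mathcal S$ obeys (4.7) whenever $\hat s\ge Ks$. We distinguish two cases.

*Case 1: some $(g,\kappa)\in\mathcal S$ takes an infinite value.* Let $g$ be infinite at a label with scale $s_0$, and put $\bar\rho=Ks_0$. By (4.7), $g$ is infinite at all scales $s\ge\bar\rho$ and finite at all scales $s\le1/K$. Hence

$$\rho_i(x)=\inf\{s:g(i,x,s)=\infty\}\in[1/K,\bar\rho].$$

For each $(i,x)$, choose a sequence $s_t\to\rho_i(x)$ such that $g(i,x,s_t)=\infty$ and $\kappa(i,x,s_t)$ converges. Call the limit $\kappa_i(x)$.

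Fix $i$, $\theta$ and $a\in(0,1)^n$, and take the sequence $(s_t)$ associated with $(i,a_i)$. For $j\ne i$, choose $z_j$ with $0<|z_j|<\rho_j(a_j)$ and $M_{ij}z_j\le0$, and let $z_i=s_t$. For this probe we must have $C_i\ge0$. Indeed, $(g,\kappa)$ is a limit of multipliers that satisfy the probe. Along them, the value at player $i$'s label tends to infinity and the values at the other labels stay bounded, so $C_i<0$ would contradict (4.6).

Letting $t\to\infty$ and $|z_j|\uparrow\rho_j(a_j)$, and omitting arguments, we obtain

$$(M_{ii}+\kappa_iF_i)\rho_i-\sum_{j\ne i}|M_{ij}|\rho_j\ge\eta/K. \tag{4.8}$$

This is a form of diagonal dominance by rows.

Now put $w_i=\rho_i^{1-p}$ and $k_i=\kappa_iw_i$. For $z\in\mathbb R^n$, write $z_i=\rho_iy_i$. By (1.1) and (4.8),

$$Q_p\ge\sum_i\Big[(M_{ii}+\kappa_iF_i)\rho_i|y_i|^p-\sum_{j\ne i}|M_{ij}|\rho_j\Big(|y_i|^p+\frac{|y_j|^p}{p}\Big)\Big]\ge\Big(\frac\eta K-\frac{nB\bar\rho}{p}\Big)\|y\|_p^p .$$

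Since $\|y\|_p\ge\|z\|_p/\bar\rho$, Lemma 4.3 shows that $\Gamma$ is $p$-monotone for large $p$.

*Case 2: every element of $\mathcal S$ is finite.* By continuity, $\mathcal S$ is then exactly the set of multipliers that satisfy all probes. Let $\mathcal C$ be its image under the map $(g,\kappa)\mapsto(g,f)$, where $f=\kappa g$.

The set $\mathcal C$ is nonempty and compact in the product topology of $\mathbb R^{\mathcal L}\times\mathbb R^{\mathcal L}$. It is convex, since it is defined by the conditions $g\ge0$, $|f|\le Dg$, $g(1,\frac12,1)=1$ and (4.6), all of which are linear constraints on $(g,f)$.

Write $g_*(s)=g(1,\frac12,s)$. By (4.7), $g_*(K)\ge1/K$ on $\mathcal C$. The terms $r_i(\pi)$ and $|z_i|F_i(\pi)$ are positively homogeneous of degree one in $z$. So the map that sends $(g,f)$ to

$$(i,x,s)\mapsto\frac{\big(g(i,x,Ks),\,f(i,x,Ks)\big)}{g_*(K)}$$

is a continuous map from $\mathcal C$ to itself. By the Schauder–Tychonoff theorem, it has a fixed point $(g,f)$.

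Define $q$ by $g_*(K)=K^q$. Then $g_*(K^l)=K^{ql}$ for all integers $l$, and (4.7) forces $q\ge0$. The functions $t\mapsto t^{-q}g(i,x,t)$ and $t\mapsto t^{-q}f(i,x,t)$ are invariant under $t\mapsto Kt$. For $t\in[1,K]$, (4.7) gives

$$g_*(1/K)/K\le g(i,x,t)\le Kg_*(K^2).$$

Hence $t^{-q}g(i,x,t)$ lies between two positive constants $\underline w$ and $\bar w$, for all $i$, $x$ and $t$. We can therefore define

$$w_i(x)=\mathfrak m\big(t\mapsto t^{-q}g(i,x,t)\big)\in[\underline w,\bar w],\qquad k_i(x)=\mathfrak m\big(t\mapsto t^{-q}f(i,x,t)\big),$$

and $|k_i|\le D\bar w$.

Fix a probe $\pi=(\theta,a,z)$. Apply (4.6) to $(\theta,a,tz)$, divide by $t^{q+1}$, and take the mean in $t$. Invariance of the mean yields

$$\sum_{i\text{ active}}|z_i|^q\big[w_i(a_i)\,r_i(\pi)+k_i(a_i)\,|z_i|F_i(\pi)\big]\ge0. \tag{4.9}$$

If $q>0$, let $p=q+1$. Then (4.9) says that

$$Q_p\ge\eta\|z\|_1\sum_iw_i|z_i|^{p-1}\ge\eta\underline w\,\|z\|_p^p ,$$

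and $\Gamma$ is $p$-monotone by Lemma 4.3.

If $q=0$, fix $j$ and take $z_j=1$. For $i\ne j$, let $z_i$ tend to $0$ through nonzero values with $M_{ij}z_i\le0$. In the limit, (4.9) gives

$$w_jM_{jj}+k_jF_j-\sum_{i\ne j}w_i|M_{ij}|\ge\eta\underline w .$$

This is a form of diagonal dominance by columns. By (1.1), for all $z$ and all $p>1$,

$$\begin{aligned}Q_p&\ge\sum_j(w_jM_{jj}+k_jF_j)|z_j|^p-\sum_{i\ne j}w_i|M_{ij}|\big((1-1/p)|z_i|^p+|z_j|^p\big)\\&\ge\big(\eta\underline w-(1-1/p)\,nB\bar w\big)\|z\|_p^p .\end{aligned}$$

By Lemma 4.3, $\Gamma$ is $p$-monotone for $p$ close to $1$. This completes the proof of Theorem 4.1. ∎

## 5 Potential Games and Teams

A basic game is a *potential game* if there is a function $\Phi:A\times\Theta\to\mathbb R$, of class $C^2$ in $a$, with $\partial\Phi/\partial a_i=F_i$ for all $i$. In that case $-M$ is the Hessian of $\Phi$. A *team* is the special case in which $u_i=\Phi$ for all $i$, and its equilibria are the person-by-person optimal decision rules.

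**Theorem 5.1.** *For a potential game, the following are equivalent.*

1. *There are $C^1$ functions $\xi_i:[0,1]\to\mathbb R$ with $\xi_i'>0$ such that $x\mapsto\Phi(\xi^{-1}(x),\theta)$ is concave for every $\theta$.*
2. *Under every information structure, every equilibrium maximizes $\mathsf E\,\Phi(\alpha,\vartheta)$ over all strategy profiles.*
3. *Statement 2 holds for every finite information structure.*

The implication from 1 to 2 is Radner's argument in the new coordinates, so the new content is the converse. Under a finite information structure, a maximizer of the expected potential exists and is an equilibrium. Consequently, a potential game that has a unique equilibrium under every finite information structure must be concave after relabeling. As Example 3.1 shows, the relabeling cannot be omitted.

*Proof of Theorem 5.1.* Assume statement 1. The concave function $\Phi(\xi^{-1}(\cdot),\theta)$ has partial derivatives $F_i/\xi_i'$. For an equilibrium $\alpha$ and any profile $\hat\alpha$, concavity and (2.1) give

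$$\mathsf E\,\Phi(\hat\alpha,\vartheta)-\mathsf E\,\Phi(\alpha,\vartheta)\le\sum_i\mathsf E\Big[\frac{\xi_i(\hat\alpha_i)-\xi_i(\alpha_i)}{\xi_i'(\alpha_i)}\,\mathsf E[F_i(\alpha,\vartheta)\mid\mathcal F_i]\Big]\le0 .$$

This proves statement 2, which implies statement 3.

Now assume statement 3, and let $\nu$ be a balanced weighting. By Lemma 4.4, $\alpha$ maximizes the expected potential under $\mathcal I_\nu$. Expand $\mathsf E\,\Phi(\alpha+\delta\zeta,\vartheta)$ in $\delta$. The first-order term vanishes by symmetry in $\sigma$, so the second-order term must be nonpositive. That is,

$$\sum_{\pi=(\theta,a,z)}\nu(\pi)\,z^\top M(a,\theta)z\ge0\qquad\text{for every balanced }\nu .$$

By Farkas' lemma, for every finite set of probes there is a real function $\kappa$ on their labels such that each of these probes satisfies

$$z^\top M(a,\theta)z+\sum_{i\text{ active}}\kappa(i,a_i,|z_i|)\,F_i(a,\theta)\,z_i^2\ge0. \tag{5.1}$$

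Including the solo probes of these labels forces $|\kappa|\le D$. By compactness of $[-D,D]^{\mathcal L}$, a single function $\kappa:\mathcal L\to[-D,D]$ satisfies (5.1) for all probes.

Put $k_i(x)=\mathfrak m(t\mapsto\kappa(i,x,t))$. Apply (5.1) to $tz$, divide by $t^2$, and take the mean in $t$. We obtain (4.1) with $p=2$, $w_i=1$ and $c=0$. By Lemma 4.2, for each positive integer $l$ there are continuous functions $k_i^l:[0,1]\to[-D,D]$ such that

$$Q_2(\mathbf 1,k^l(a);\theta,a,z)\ge-\|z\|_2^2/l\qquad\text{for all }\theta\in\Theta,\ a\in A,\ z\in\mathbb R^n .$$

Define $\xi_i^l(x)=\int_0^x\exp\big(\int_0^yk_i^l\big)\,dy$. Its derivative lies in $[e^{-D},e^D]$.

Given $a,\hat a\in A$, let $a^l(t)$ be the path from $\hat a$ to $a$ that is affine in the coordinates $\xi^l$. It satisfies $|\dot a_i^l|\le e^{2D}$ and $\ddot a_i^l=-k_i^l(a_i^l)(\dot a_i^l)^2$. Therefore

$$\frac{d^2}{dt^2}\Phi(a^l(t),\theta)=-Q_2\big(\mathbf 1,k^l(a^l);\theta,a^l,\dot a^l\big)\le\frac{ne^{4D}}{l},$$

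and so, for $t\in[0,1]$,

$$\Phi(a^l(t),\theta)\ge(1-t)\,\Phi(\hat a,\theta)+t\,\Phi(a,\theta)-ne^{4D}/l. \tag{5.2}$$

The derivatives of the functions $\xi_i^l$ are uniformly bounded and uniformly Lipschitz. By the Arzelà–Ascoli theorem, along a subsequence each $\xi_i^l$ converges in $C^1$ to a function $\xi_i$ with $\xi_i'\ge e^{-D}$. Along this subsequence, $a^l(t)$ converges to $\xi^{-1}\big((1-t)\xi(\hat a)+t\xi(a)\big)$. Passing to the limit in (5.2) proves statement 1. ∎

## 6 The Role of the Exponent

We now show that Theorem 4.1 cannot be stated with a smaller range of exponents. For $\mu,\gamma>0$, let $\Gamma(\mu,\gamma)$ be the following two-player game. A state $(\ell,b)$ specifies a leader $\ell\in\{1,2\}$ and shocks $b\in\{-\bar b,\bar b\}^2$, where $\bar b=1+\mu+\gamma$. The payoffs of the leader $\ell$ and of the follower $i$ are

$$u_\ell=b_\ell a_\ell-\mu a_\ell^2/2,\qquad u_i=(b_i+\gamma a_\ell)a_i-a_i^2/2 .$$

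Assumptions (A1) and (A2) hold. Let $H(y)=-y\log y-(1-y)\log(1-y)$.

**Proposition 6.1.** *The game $\Gamma(\mu,\gamma)$ is $p$-monotone if and only if*

$$\log\gamma<H(1/p)+\frac{\log\mu}{p}. \tag{6.1}$$

*Consequently, for every nonempty open interval $J\subset(1,\infty)$, there is a robustly unique game that is $p$-monotone only for exponents $p\in J$.*

*Proof.* The function $t\mapsto(1+\mu t^p)/t$ on $(0,\infty)$ is minimized at $t^p=1/(\mu(p-1))$. The logarithm of its minimum is the right-hand side of (6.1). So (6.1) is equivalent to

$$1+\mu t^p>\gamma t\qquad\text{for all }t>0. \tag{6.2}$$

Suppose that (6.2) holds, and take $w_1=w_2=1$ and $k=0$. Then

$$Q_p\ge|z_i|^p+\mu|z_\ell|^p-\gamma|z_i|^{p-1}|z_\ell|>0\qquad\text{for }z\ne0.$$

By homogeneity and compactness, (4.1) holds with some $c>0$, and Lemma 4.3 applies.

Conversely, suppose that (4.1) holds as in Lemma 4.3. Fix $a$, and let $\ell$ be a player with $w_\ell(a_\ell)\le w_i(a_i)$. The matrix $M$ does not depend on $b$, and $0$ lies in the convex hull of the four vectors $F(a,(\ell,b))$. Averaging (4.1) over $b$ therefore removes the terms in $k$. With $z_i=1$ and $z_\ell=t$, we get

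$$0<w_i(1-\gamma t)+w_\ell\,\mu t^p\le w_i(1-\gamma t+\mu t^p),$$

which is (6.2).

The right-hand side of (6.1) is a strictly concave function of $1/p$. Its maximum is $\log(1+\mu)$, attained at $p=1+1/\mu$. For $\gamma<1+\mu$, the exponents satisfying (6.1) thus form an interval that contains $1+1/\mu$ and shrinks to this point as $\gamma\uparrow1+\mu$. Choose $\mu$ with $1+1/\mu\in J$, take $\gamma$ close to $1+\mu$, and apply Theorem 4.1. ∎

Because a single exponent must serve all players, robust uniqueness is not preserved when two games are played side by side.

**Corollary 6.2.** *The games $\Gamma(3,7/2)$ and $\Gamma(1/3,5/4)$ are both robustly unique. Consider the four-player game in which they are played by two separate pairs, with the product state space. This game has exactly one equilibrium under every information structure. Yet, for every $\varepsilon\in(0,m)$, it has several equilibria under some finite information structure and some $\varepsilon$-perturbation.*

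*Proof.* For $p=2$, condition (6.1) reads $\gamma<2\sqrt\mu$. Since $2\sqrt3<7/2<4$, the exponents of the first game form an interval that contains $4/3$ but not $2$. Since $2/\sqrt3<5/4<4/3$, those of the second game form an interval that contains $4$ but not $2$. By Theorem 4.1, both games are robustly unique. Without a perturbation the two pairs do not interact, so the four-player game has exactly one equilibrium under every information structure.

If the four-player game were $p$-monotone, then varying the actions of one pair at a time in (2.2) would show that both component games are $p$-monotone. This is impossible, because the two intervals are disjoint. Hence statement 3 of Theorem 4.1 fails. ∎

The corollary also shows that the perturbations in Theorem 4.1 cannot be dropped: uniqueness under all information structures does not by itself imply $p$-monotonicity.

## A List of Symbols

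| Symbol | Meaning |
|---|---|
| $A$, $\Theta$ | action profiles and states, Definition 2.1 |
| $B$, $D$, $m$ | bounds on payoff derivatives, after Definition 2.1 |
| $F$, $M$ | marginal payoffs and the negative of their Jacobian, Definition 2.1 |
| $g$, $\kappa$ | multiplier, Section 4.3 |
| $h_i$, $\xi_i$ | weight and relabeling of player $i$, Definition 2.4 |
| $\mathcal I_\nu$ | information structure built from $\nu$, Section 4.2 |
| $\mathcal L$, $\lambda$ | set of labels and a label, Section 4.2 |
| $\mathfrak m$ | invariant mean, Section 1.3 |
| $Q_p$, $w$, $k$ | differential form of $p$-monotonicity and its weights, (4.1) |
| $r_i$ | restoring force with margin $\eta$, before Lemma 4.5 |
| $\nu$, $\pi$ | weighting and probe, Section 4.2 |
| $\Phi$ | potential, Section 5 |
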